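# Short proofs of Dospinescu's infinitesimal formula and Colmez's de Rham criterion for GL₂(ℚₚ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the two main results of Dospinescu's paper *Actions infinitésimales dans la correspondance de Langlands locale p-adique*. The formula for the action of $\mathfrak{gl}_2$ follows from the fact that a nonzero bounded element of the Robba ring has no zeros near the boundary. The criterion for the existence of locally algebraic vectors then follows from a Taylor expansion at one root of unity in one direction, and from Baire's theorem in the other. We use no Schur lemma, no Kirillov model and no explicit duality or reciprocity formula.

## 1. Introduction

Let $p$ be any prime and $L$ a finite extension of $\mathbf Q_p$. Put $G=\mathrm{GL}_2(\mathbf Q_p)$ and $\mathfrak g=\mathfrak{gl}_2(L)$. Let $V$ be an absolutely irreducible two-dimensional $L$-representation of $\mathrm{Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$, with Sen polynomial
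$$P(X)=(X-a)(X-b).$$
The cyclotomic character $\chi$ has weight $1$.

Let $D$ be the $(\varphi,\Gamma)$-module of $V$ over the Robba ring, let $\nabla$ be the derivative of the action of $\Gamma$, and put $t=\log(1+T)$. Colmez [3] attaches to $V$ a Banach representation $\Pi$ of $G$ and a $G$-equivariant sheaf $U\mapsto D\boxtimes U$ on $\mathbf P^1(\mathbf Q_p)$, with $D\boxtimes\mathbf Z_p=D$. This makes $\mathfrak g$ act on $D$. Write $I$ for the identity matrix in $\mathfrak g$, and
$$h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad u^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad u^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in G.$$
The Casimir element is $C=u^+u^-+u^-u^++\frac12h^2$.

**Theorem A** (Dospinescu [8, Theorems 1.1, 1.2, Corollary 1.3]). *On $D$ we have*
$$I=a+b-1,\qquad u^+=t,\qquad h=2\nabla-(a+b-1),\qquad u^-=-t^{-1}P(\nabla).$$
*The element $C$ acts on $D\boxtimes\mathbf P^1$ and on $\Pi^{\rm an}$ by $\frac{(a-b)^2-1}{2}$. For $x\in D\boxtimes\mathbf Z_p^\times$ we have $w(tx)=-t^{-1}P(\nabla)(wx)$.*

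**Theorem B** (Colmez [3, Theorems VI.6.13, VI.6.18]; [8, Theorem 1.5]). *The space $\Pi^{\rm alg}$ of locally algebraic vectors is nonzero if and only if $V$ is potentially semistable with distinct Hodge–Tate weights.*

By the $p$-adic monodromy theorem [1, 13], "potentially semistable" is equivalent to "de Rham". As in [8], we work with the latter condition.

### Previous proofs

Dospinescu proves Theorem A by first showing that $C$ is a scalar. This uses Schur's lemma and the full faithfulness of $V\mapsto D$. He identifies the scalar using the inclusion $P(\nabla)D\subset tD$, which rests on divisibility lemmas of Berger. Later work treats self-extensions [9], general rank two $(\varphi,\Gamma)$-modules [4], and infinitesimal characters in families, by interpolation [10].

I know three proofs of Theorem B. All use Colmez's Kirillov model.

- Colmez's original proof [3, Chapter VI] also uses two explicit reciprocity laws.
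- Dospinescu [8, §§4–5] replaces these by Theorem A. He still needs the description $\Pi\simeq\widetilde D/\widetilde D^+$, the existence of vectors with prescribed compactly supported Kirillov functions, and an explicit duality formula involving normalized Tate traces.
- Colmez [5, §2] uses Theorem A and the Kirillov model to reduce to the $\mathfrak g$-finite vectors of $D_{\rm dif}/D_{\rm dif}^+$. See also the account in [7, §4].

### What is new

The statements are known. The contribution consists of three simplifications.

1. **Theorem A.** The matrix of $tu^-+P(\nabla)$ is bounded and vanishes at almost all $p$-power roots of unity, so it is zero. This removes full faithfulness, Schur's lemma, the use of irreducibility and the divisibility lemmas.
2. **Existence in Theorem B.** Taylor expansion at a single root of unity gives a finite-dimensional $\mathfrak g$-quotient of $(\Pi^{\rm an})^*$. Its dual consists of locally algebraic vectors.
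3. **Vanishing in Theorem B.** If $V$ is not de Rham, all lifts of locally algebraic vectors converge on one fixed annulus. Then $\Pi^{\rm alg}$ is a Fréchet space of at most countable dimension, which forces it to vanish.

The original proof of Theorem A is already short, and the gain there is in the prerequisites. For Theorem B, Section 4 below replaces Sections 4 and 5 of [8], together with everything they import from [3, Chapter VI].

Several ideas are borrowed. The Casimir identity and the use of Cayley–Hamilton are Dospinescu's. The Frobenius estimate in Section 3 is of a standard kind (compare [14, Proposition 1.2.6]). The idea of studying polar parts is Colmez's, and Lemma 2 is a form of his local computation. All these steps are proved below.

## 2. Background

We use only the basic theory of $D$, the construction of $\Pi$ and $\Pi^{\rm an}$, and textbook functional analysis. The facts in §§2.1–2.2 are also inputs to [8].

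### 2.1. The module $D$

The Robba ring is $\mathcal R=\bigcup_m\mathcal R_m$, where $\mathcal R_m$ is the Fréchet algebra of analytic functions over $L$ on the annulus
$$0<v_p(T)\le \frac1{p^{m-1}(p-1)}.$$
We have $\varphi(T)=(1+T)^p-1$. The series in $\mathcal R$ with bounded coefficients form a field $\mathcal E^\dagger$.

Let $Z_m$ be the set of $p$-power roots of unity of order at least $p^m$. The zeros of $t$ on the annulus are simple, and they are the points $\zeta-1$ with $\zeta\in Z_m$.

The module $D=\mathcal R\otimes_{\mathcal E^\dagger}D^\dagger$ is étale [2]. This means:

**(D1)** There is a basis $d_1,d_2$ of $D$ in which the matrix $\Phi$ of $\varphi$ and its inverse have all their Laurent coefficients in $\mathcal O_L$.

Put $D_m=\mathcal R_md_1\oplus\mathcal R_md_2$. The operator $\nabla$ is a connection over the derivation $t\frac d{dt}=t(1+T)\frac d{dT}$, and it preserves $D_m$ for large $m$.

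For $\zeta\in Z_m$ put $K=L(\zeta)$. Taylor expansion $f\mapsto f(\zeta e^t-1)$ maps $\mathcal R_m$ to $K[[t]]$. Set
$$\Lambda_\zeta=K[[t]]\otimes_{\mathcal R_m}D_m,$$
with the induced connection. We write $x\mapsto x_\zeta$ for the expansion map $D_m[1/t]\to\Lambda_\zeta[1/t]$. It commutes with $t$ and $\nabla$. A vector is *horizontal* if $\nabla$ kills it.

**(D2)** For $m$ large and every $\zeta\in Z_m$, the characteristic polynomial of $\nabla$ on $\Lambda_\zeta/t\Lambda_\zeta$ is $P$. Moreover, $V$ is de Rham if and only if $\Lambda_\zeta[1/t]$ contains two $K$-linearly independent horizontal vectors. Such vectors form a $K((t))$-basis.

This is the standard description of the Sen and Fontaine modules: see [12] and [1, §5, especially Proposition 5.9]. It is stated there for $D^+_{\rm dif}$. That module is obtained, by rescaling $t$ and extending constants, from a product of modules $\Lambda_\zeta$ that $\Gamma$ permutes transitively.

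### 2.2. Colmez's construction

The following facts are from [3, Chapters II and V]; see also [6]. Put $\delta=\chi^{-1}\det V$, viewed as a character of $\mathbf Q_p^\times$. Its derivative at $1$ is $a+b-1$. Extension by zero embeds $D$ in $D\boxtimes\mathbf P^1$. Let $\mathrm{Res}:D\boxtimes\mathbf P^1\to D$ be restriction to $\mathbf Z_p$.

**(S1)** The map $z\mapsto(\mathrm{Res}\,z,\mathrm{Res}\,wz)$ identifies $D\boxtimes\mathbf P^1$ with a closed subspace of $D\times D$. The action of $G$ differentiates to an action of $\mathfrak g$ by continuous operators. The centre acts by $\delta$. For $\alpha\in\mathbf Z_p^\times$ and $\beta\in\mathbf Z_p$, the matrices
$$\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad \begin{pmatrix}\alpha&0\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&\beta\\0&1\end{pmatrix}$$
act on $D$ by $\varphi$, $\sigma_\alpha$ and $(1+T)^\beta$, where $\sigma_\alpha\in\Gamma$ satisfies $\chi(\sigma_\alpha)=\alpha$.

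Since $\mathrm{Res}$ commutes with the open subgroup stabilizing $\mathbf Z_p$, it commutes with $\mathfrak g$.

The next two facts are needed only for statements about $\Pi$.

**(S2)** The representation $\Pi$ is admissible and topologically irreducible. There is an exact sequence of topological $G$-modules
$$0\to M\to D\boxtimes\mathbf P^1\to\Pi^{\rm an}\to0,\qquad M=(\Pi^{\rm an})^*\otimes(\delta\circ\det).$$

**(S3)** The space $\mathrm{Res}(M)$ contains an $\mathcal R$-basis of $D$.

Fact (S3) comes from the definition of $\Pi$. The space $M$ contains the twisted dual $D^\natural\boxtimes\mathbf P^1$ of $\Pi$. Its restriction to $\mathbf Z_p$ is Colmez's module $D^\natural$, which lies in $D^\dagger$ [3, Corollary II.7.2] and spans it over $\mathcal E^\dagger$.

In particular, $\mathrm{Res}(M)$ is a nonzero torsion-free $L[T]$-module, so $\Pi$ is infinite-dimensional.

### 2.3. Functional analysis

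The space $\Pi^{\rm an}$ is of compact type [16, Theorem 7.1]. Hence it is reflexive and $M$ is a Fréchet space [15, §16].

Grothendieck's factorization theorem [15, §8] says that a continuous linear map from a Fréchet space to a Hausdorff countable inductive union of Fréchet spaces factors continuously through one of them. Therefore, for all large $m$,
$$\mathrm{Res}(M)\subset D_m,\quad\text{and}\quad \mathrm{Res}:M\to D_m\ \text{is continuous}.\tag{1}$$

Finally, a vector is locally algebraic if and only if it lies in a finite-dimensional $\mathfrak g$-submodule of $\Pi^{\rm an}$ that is the derivative of an algebraic representation of $G$. This follows by exponentiation; see [11, §4.2].

## 3. Proof of Theorem A

Differentiating the formulas in (S1) gives $I=a+b-1$, $\frac12(I+h)=\nabla$ and $u^+=t$ on $D$. It remains to show that the operator
$$E=tu^-+P(\nabla)$$
is zero.

**Step 1: $E$ is given by a matrix.** We have $C=2u^+u^-+\frac12\big((h-1)^2-1\big)$ and
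$$(h-1)^2=(2\nabla-a-b)^2=4P(\nabla)+(a-b)^2.$$
Hence
$$C=2E+\frac{(a-b)^2-1}{2}\quad\text{on }D.\tag{2}$$
Since $C$ commutes with $G$, the operator $E$ commutes with $\varphi$, $\Gamma$ and $1+T$. It is continuous and $L[T,T^{-1}]$ is dense in $\mathcal R$, so it is $\mathcal R$-linear. Its matrix $A\in M_2(\mathcal R)$ in the basis $d_1,d_2$ satisfies
$$A=\Phi\,\varphi(A)\,\Phi^{-1}.\tag{3}$$

**Step 2: $A$ vanishes at the roots of unity.** Take $m$ large enough that (D2) holds and $u^-d_1,u^-d_2\in D_m$. For $\zeta\in Z_m$, Cayley–Hamilton gives $P(\nabla)\Lambda_\zeta\subset t\Lambda_\zeta$. Thus $(Ed_i)_\zeta\in t\Lambda_\zeta$, that is, $A(\zeta-1)=0$.

**Step 3: $A$ is bounded.** Write $|\sum c_jT^j|_r=\max_j|c_j|r^j$ for the Gauss norm. For a matrix, take the maximum over its entries. Choose $\rho$ with $|p|^{1/(p-1)}<\rho<1$ such that $A$ and $\Phi^{\pm1}$ converge on $\rho\le|T|<1$. Put
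$$\rho_n=\rho^{1/p^n},\qquad B=|\Phi|_\rho\,|\Phi^{-1}|_\rho\ge1.$$

Let $n\ge1$. Since $|\varphi(T)|_{\rho_n}=\rho_{n-1}$, we have $|\varphi(A)|_{\rho_n}\le|A|_{\rho_{n-1}}$. For $|c|\le1$ we have $|c|\rho_n^j\le(|c|\rho^j)^{1/p^n}$, so (D1) gives $|\Phi|_{\rho_n}|\Phi^{-1}|_{\rho_n}\le B^{1/p^n}$. By (3),
$$|A|_{\rho_n}\le B^{1/p^n}|A|_{\rho_{n-1}}\le\cdots\le B\,|A|_\rho .$$
Letting $n\to\infty$ shows that every Laurent coefficient of $A$ has absolute value at most $B|A|_\rho$.

**Conclusion.** The entries of $A$ lie in the field $\mathcal E^\dagger$. A nonzero entry would be invertible in $\mathcal R_m$ for large $m$, contradicting Step 2. Thus $E=0$, which is the formula for $u^-$.

By (2), $C$ acts by the stated scalar on $D$. It therefore does so on $D\boxtimes\mathbf P^1=D+wD$ and on its quotient $\Pi^{\rm an}$. The last assertion of the theorem is the identity $wu^+=u^-w$. ∎

**Remark.** The computation on $D$ uses only (D1), (S1) and the first assertion of (D2). It applies unchanged to any reducible two-dimensional $V$ whose sheaf satisfies (S1).

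## 4. Proof of Theorem B

### 4.1. The weights

**Lemma 1.** *If $\Pi^{\rm alg}\neq0$, then $a$ and $b$ are distinct integers. If $a<b$ are integers, then every finite-dimensional $\mathfrak g$-submodule of $\Pi^{\rm an}$ is a direct sum of copies of*
$$W=\mathrm{Sym}^{b-a-1}(L^2)\otimes{\det}^a,$$
*and so lies in $\Pi^{\rm alg}$.*

*Proof.* The element $I$ acts by the scalar $a+b-1$. So a finite-dimensional submodule is a direct sum of modules $\mathrm{Sym}^{k-1}(L^2)\otimes(l\cdot\mathrm{tr})$, with $k\ge1$ and $l\in L$. Such a module is algebraic exactly when $l\in\mathbf Z$. On it, $I=k-1+2l$ and $C=\frac{k^2-1}2$. Theorem A gives $\{a,b\}=\{l,l+k\}$, which proves both assertions. ∎

Both conditions in Theorem B therefore imply that the weights are distinct integers. From now on, assume that $a<b$ are integers and put $k=b-a$. Fix $m$ so large that (D2) and (1) hold, and that the basis in (S3) is an $\mathcal R_m$-basis of $D_m$.

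### 4.2. If $V$ is de Rham, then $\Pi^{\rm alg}\ne0$

Fix one $\zeta\in Z_m$ and write $\Lambda=\Lambda_\zeta$. Choose a horizontal basis $e_1,e_2$ of $\Lambda[1/t]$, and put
$$N=t^bK[[t]]e_1\oplus t^bK[[t]]e_2 .$$
This lattice is stable under $t$ and $\nabla$. It is also stable under $t^{-1}P(\nabla)$, because
$$t^{-1}P(\nabla)(t^je_i)=P(j)\,t^{j-1}e_i\qquad\text{and}\qquad P(b)=0.$$
By Theorem A,
$$M'=\{z\in M:(\mathrm{Res}\,z)_\zeta\in N\}$$
is therefore a $\mathfrak g$-submodule of $M$.

The submodule $M'$ is closed and of finite codimension. Indeed, $N\supset t^j\Lambda$ for some $j\ge0$, and the map $M\to\Lambda/t^j\Lambda$ is continuous by (1).

It is also proper. If $M'=M$, then $\Lambda\subset N$ by (S3), so $\Lambda/t\Lambda$ is a subquotient of some $N/t^jN$. All eigenvalues of $\nabla$ on $N/t^jN$ are integers at least $b$. But $a<b$ is an eigenvalue on $\Lambda/t\Lambda$, a contradiction.

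By reflexivity, the annihilator of $M'$ in $\Pi^{\rm an}$ is a nonzero finite-dimensional $\mathfrak g$-submodule. By Lemma 1 it lies in $\Pi^{\rm alg}$. ∎

### 4.3. If $V$ is not de Rham, then $\Pi^{\rm alg}=0$

**Lemma 2.** *Suppose that $V$ is not de Rham. Let $\zeta\in Z_m$ and $\Lambda=\Lambda_\zeta$. If $x\in\Lambda[1/t]$ satisfies*
$$(\nabla-a)x\in\Lambda\qquad\text{and}\qquad P(\nabla)x\in t\Lambda,$$
*then $x\in\Lambda$.*

*Proof.* For $j\ge1$, the eigenvalues of $\nabla-a$ on $t^j\Lambda/t^{j+1}\Lambda$ are $j$ and $j+k$, both nonzero. By $t$-adic completeness, $\nabla-a$ is bijective on $t\Lambda$. Hence any $y\in\Lambda[1/t]$ with $(\nabla-a)y\in t\Lambda$ is congruent modulo $t\Lambda$ to an element of $\ker(\nabla-a)$.

Apply this to a lift of an $a$-eigenvector of $\nabla$ in $\Lambda/t\Lambda$. We obtain a nonzero $y_1\in\Lambda$ killed by $\nabla-a$.

Suppose that $x\notin\Lambda$, and apply it also to $y=(\nabla-b)x$. Since $y\equiv-kx\pmod\Lambda$, we obtain $y_2\notin\Lambda$ killed by $\nabla-a$. Then $t^{-a}y_1$ and $t^{-a}y_2$ are $K$-linearly independent horizontal vectors. This contradicts (D2). ∎

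Suppose that $V$ is not de Rham, and let $Y\subset D\boxtimes\mathbf P^1$ be the inverse image of $\Pi^{\rm alg}$.

**Step 1: $Y\subset D_m\times D_m$.** Let $v$ be a lowest weight vector in a copy of $W$ in $\Pi^{\rm an}$. It is killed by $(u^+)^k$, by $\frac12(I+h)-a$ and by $u^-$. Lift it to $z\in Y$ and put $x=\mathrm{Res}\,z$. These three operators send $z$ into $M$. So Theorem A and (1) give
$$t^kx\in D_m,\qquad(\nabla-a)x\in D_m,\qquad P(\nabla)x\in tD_m .$$
The first relation says that $x$ is meromorphic on the annulus of $\mathcal R_m$, with poles only at points $\zeta-1$ for $\zeta\in Z_m$. The other two relations and Lemma 2 show that it has no pole there. Hence $x\in D_m$.

By Lemma 1, $Y$ is spanned by $M$ and the elements $(u^+)^jz$, with $z$ as above. Since $\mathrm{Res}((u^+)^jz)=t^jx$, we get $\mathrm{Res}(Y)\subset D_m$. As $Y$ is stable under $w$, the embedding in (S1) sends $Y$ into $D_m\times D_m$.

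**Step 2: $\Pi^{\rm alg}$ carries a Fréchet topology.** Let $J\subset U(\mathfrak g)$ be the annihilator of $W$. Since $U(\mathfrak g)/J=\mathrm{End}_L(W)$, every module killed by $J$ is a sum of copies of $W$. So $\Pi^{\rm alg}$ is the subspace of $\Pi^{\rm an}$ killed by $J$, and it is closed.

It follows that $Y$ and $M$ are closed in $D\times D$. They are therefore closed in the Fréchet space $D_m\times D_m$. Thus $Y/M$, which is $\Pi^{\rm alg}$ as a vector space, is a Fréchet space.

**Step 3: Baire's theorem.** Put $G_n=1+p^nM_2(\mathbf Z_p)$ for $n\ge2$. Admissibility means that $\Pi$ embeds $G_n$-equivariantly in a finite sum of copies of $\mathcal C(G_n,L)$. Hence $\mathrm{Hom}_{G_n}(W,\Pi)$ is finite-dimensional.

The space $\Pi^{\rm alg}$ is the union over $n$ of the images of $\mathrm{Hom}_{G_n}(W,\Pi)\otimes W$. These images are finite-dimensional, hence closed for the topology of Step 2. By Baire's theorem, one of them has nonempty interior and so equals $\Pi^{\rm alg}$.

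Thus $\Pi^{\rm alg}$ is a finite-dimensional, hence closed, $G$-stable subspace of $\Pi$. Since $\Pi$ is topologically irreducible and infinite-dimensional, $\Pi^{\rm alg}=0$. This completes the proof of Theorem B. ∎
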